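\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{proposition}[lemma]{\bf Proposition}
\newtheorem{corollary}[lemma]{\bf Corollary}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}
\title[Bj\"orner's Conjecture on Disjoint Chains]{Bj\"orner's 1977 Conjecture on Disjoint Chains: Every Geometric Lattice Links Rank $k$ to Corank $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a geometric lattice of any cardinality and of finite or infinite rank $r$. We prove that if $k\le c$ and $k+c\le r$, then all the elements of rank $k$ can be joined to elements of corank $c$ by pairwise disjoint saturated chains. The condition $k\le c$ is best possible in every rank. For finite $r$, the case $k=c=1$ proves a conjecture made by Bj\"orner in 1977, his second question at the 1981 Banff Conference on Ordered Sets. The general case extends the matching form of the Dowling--Wilson top-heavy theorem from finite geometric lattices to all geometric lattices.
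\end{abstract}

\maketitle
\parskip=2mm

Bj\"orner brought to the 1981 Banff Conference two questions about a geometric lattice $L$ of finite rank at least $2$ \cite[p.~799]{Riv}. Can the points be matched to distinct hyperplanes containing them? More strongly, can the points be covered by pairwise disjoint maximal chains of $L\setminus\{0,1\}$? For finite $L$, Greene \cite{Gre} had found the matching and Mason \cite{Mas} the chains. Bj\"orner \cite{Bjo76,Bjo77} had found the matching in several infinite cases, including $|L|<\aleph_\omega$. He had also found the chains for modular $L$, and he conjectured in 1977 that they always exist. (For the contents of his preprints we rely on \cite{Far}.) Farley \cite{Far} answered the first question affirmatively and left the second open.

For finite lattices one can start from higher ranks. The top-heavy conjecture of Dowling and Wilson \cite{DowWil} says that rank $k$ can be matched upward into rank $j$ whenever $k\le j\le r-k$, where $r$ is the rank of $L$. It was proved by Huh and Wang \cite{HuhWan} for representable lattices and by Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} for all finite ones. There the matchings can be upgraded to disjoint chains, by the method of Stanley \cite{Sta} or the theorem of Logan and Shahriari \cite{LogSha}. Compactness does not carry these results over to infinite lattices, because an element may have infinitely many upper covers.

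We prove Bj\"orner's conjecture, and we do so for every $k$ and without assuming that the rank is finite (Theorem \ref{main} and Corollary \ref{bjorner}).

The proof works with flats that avoid a given finite set of points. We first show that, in a finite lattice, there is room for one extra chain as soon as one of the avoided points is not a coloop. In an infinite lattice, this extra room is used to insert the troublesome chains one at a time.

Our matroid terminology is that of \cite{Oxl}, and we use the axiom of choice. A {\sl geometric lattice} $L$ is the lattice of flats of a simple matroid, all of whose circuits are finite, on a set $E$ of {\sl points}. In finite rank this agrees with the definition in \cite{Far}. We regard flats as sets of points. We write $\sn A$ for the flat spanned by $A\subseteq E$, and $X\lessdot Y$ when $Y$ covers $X$. The {\sl rank} $r(X)$ is the cardinality of a basis of $X$, and $r:=r(1)$. The {\sl corank} of $X$ is the rank of the geometric lattice $[X,1]$. {\sl Lines} have rank $2$ and {\sl hyperplanes} have corank $1$. A {\sl coloop} is a point not spanned by the other points.

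For $A\subseteq E$, let $\cL(A):=\{\sn{A'}:A'\subseteq A\}$. This is a geometric lattice with point set $A$. Its inclusion in $L$ preserves joins, covers, and ranks, and it preserves coranks if $\sn A=1$.

A {\sl saturated chain} is a sequence $(X_i)_{i\le\gamma}$ of flats, where $\gamma$ is an ordinal, such that $X_i\lessdot X_{i+1}$ for $i<\gamma$ and $X_\delta=\bigvee_{i<\delta}X_i$ for limit ordinals $\delta\le\gamma$. It has at most $r+1$ members. It is a maximal chain of $[X_0,X_\gamma]$: if $Y$ in this interval is comparable with every $X_i$, then there is a largest $i$ with $X_i\le Y$, and $Y=X_i$.

We record two elementary facts.

\begin{lemma}\label{basic}
{\rm (a)} Let $Q\subseteq E$ be finite. A flat $X$ disjoint from $Q$ and of corank greater than $|Q|$ has an upper cover disjoint from $Q$.

{\rm (b)} Let $B$ be a basis of $L$, let $s\subseteq B$ be finite, let $G\le\sn s$, and let $J\subseteq B\setminus s$. Then $G\vee\sn J$ meets $\sn s$ in $G$, meets $B\setminus s$ in $J$, and has corank $|s|-r(G)+|B\setminus(s\cup J)|$.
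\end{lemma}

\begin{proof}
(a) The flat $X$ has more than $|Q|$ upper covers, and each point of $Q$ lies in only one of them.

(b) Extend a basis of $G$ to a basis of $\sn s$ and add $B\setminus s$. This gives a basis of $L$, and the flats spanned by subsets of a basis intersect as the subsets do.
\end{proof}

Suppose for the moment that $L$ is finite. Its {\sl graded M\"obius algebra} $\HH=\HH(L)$ has a $\mathbb Q$-basis $(y_X)_{X\in L}$, with $y_X$ in degree $r(X)$. The product $y_Xy_Y$ is $y_{X\vee Y}$ if $r(X\vee Y)=r(X)+r(Y)$, and is $0$ otherwise. In particular, $y_p^2=0$ for every point $p$. Call $\ell\in\HH^1$ {\sl positive} if all of its coefficients are positive.

The algebra $\HH$ is a graded subalgebra of the {\sl augmented Chow ring} $\CH$ \cite[\S1.2 and Proposition 2.18]{Semi}. This commutative ring is generated in degree $1$ by the $y_p$ and by elements $x_F$, one for each flat $F\ne1$, subject to
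\begin{equation}\label{chow}
y_p=\sum_{F\not\ni p}x_F,\qquad y_px_F=0\ \ (p\notin F),\qquad x_Fx_G=0\ \ (F,G\text{ incomparable}).
\end{equation}
There is a linear map $\deg:\CH^r\to\mathbb Q$ taking the value $1$ on $x_{F_0}\cdots x_{F_{r-1}}$ for every maximal chain $F_0\lessdot\dots\lessdot F_r$ of $L$.

We need the following theorem of Braden, Huh, Matherne, Proudfoot, and Wang.

\begin{theorem}\label{kahler}{\rm \cite[Theorem 1.6]{BHMPW}}
Let $L$ be finite. There is a graded $\HH$-submodule $\IH$ of $\CH$ containing $\HH$ such that, for every positive $\ell$ and every $k\le r/2$:

{\rm (a)} the pairing $\IH^k\times\IH^{r-k}\to\mathbb Q$, $(u,v)\mapsto\deg(uv)$, is non-degenerate;

{\rm (b)} multiplication by $\ell^{r-2k}$ is an isomorphism from $\IH^k$ to $\IH^{r-k}$;

{\rm (c)} if $0\ne u\in\IH^k$ and $\ell^{r-2k+1}u=0$, then $(-1)^k\deg(\ell^{r-2k}u^2)>0$.\qed
\end{theorem}

We now start the proof. Given a finite set $Q$ of points, call a flat {\sl clear} if it is disjoint from $Q$. For finite $L$, let $\HH_Q=\HH_Q(L)$ be the quotient of $\HH$ by the ideal generated by the $y_q$, $q\in Q$. The $y_X$ with $X$ clear form a basis of $\HH_Q$. For a point $p\notin Q$, those with $p\in X$ form a basis of $y_p\HH_Q$.

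Part (b) of the next lemma is in the spirit of the descent lemma of Hodge theory \cite{CKS}. Because $y_p^2=0$, it has a short direct proof.

\begin{lemma}\label{lefschetz}
Let $L$ be finite, let $\ell$ be positive, let $u\in\HH_Q^k$, and let $0\le m\le r-|Q|-2k$.

{\rm (a)} If $\ell^mu=0$, then $u=0$.

{\rm (b)} If $p\in E\setminus Q$, $y_pu=0$, and $\ell^mu\in y_p\HH_Q$, then $u\in y_p\HH_Q$.
\end{lemma}

\begin{proof}
We may assume that $m=r-|Q|-2k$. We use induction on $|Q|$.

Let $Q=\emptyset$. Part (a) follows from Theorem \ref{kahler}(b). Part (b) is trivial for $k=0$, so let $k\ge1$ and write $y=y_p$. Every element of $y\IH^{k-1}$ has square $0$, so by Theorem \ref{kahler}(c) the map
\[
\ell^{m+1}:y\IH^{k-1}\longrightarrow y\IH^{r-k}
\]
is injective. The two spaces have the same dimension, because $y:\IH^{k-1}\to\IH^k$ and $y:\IH^{r-k}\to\IH^{r-k+1}$ are adjoint under the pairings of Theorem \ref{kahler}(a). So the map is bijective, and there is $\xi\in\IH^{k-1}$ such that $v:=u-y\xi$ satisfies $\ell^{m+1}v=0$. Now $yv=0$ and $\ell^mv\in y\IH$, so $\ell^mv^2=0$. By Theorem \ref{kahler}(c), $v=0$; that is, $u=y\xi$.

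Let $F$ be a flat of rank $k$ with $p\notin F$. We must show that $y_F$ has coefficient $0$ in $u$. Take a maximal chain $F_0\lessdot\dots\lessdot F_r$ with $F_k=F$, and put $\gamma=x_{F_k}\cdots x_{F_{r-1}}$. By \eqref{chow}, $\gamma$ annihilates $y\xi$ and every $y_{F'}$ with $F'\ne F$ of rank $k$. So it is enough to show that $y_F\gamma\ne0$. For $1\le i\le k$ and $e\in F_i\setminus F_{i-1}$, the relations \eqref{chow} give
\[
y_{F_i}x_{F_i}=\sum_{G\not\ni e}y_{F_{i-1}}x_Gx_{F_i}=y_{F_{i-1}}x_{F_{i-1}}x_{F_i}.
\]
Hence $y_F\gamma=x_{F_0}\cdots x_{F_{r-1}}\ne0$.

Now let $q\in Q$. Attach a three-point line $\{q,a,a'\}$ to $L$ at $q$ by parallel connection. The result is a geometric lattice $L^+$ of rank $r+1$. Its flats are the flats $X$ of $L$, the sets $X\cup\{a\}$ and $X\cup\{a'\}$ with $q\notin X$, and the sets $X\cup\{a,a'\}$ with $q\in X$. Multiplication by $y_a-y_{a'}$ sends $y_X$ to $y_{X\cup\{a\}}-y_{X\cup\{a'\}}$ if $q\notin X$, and to $0$ if $q\in X$. It therefore induces an injective $\HH(L)$-linear map
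\[
\varphi:\HH_Q(L)\longrightarrow\HH_{Q\setminus\{q\}}(L^+)
\]
of degree $1$. For $p\in E\setminus Q$, the element $\varphi(u)$ is a multiple of $y_p$ if and only if $u$ is. The element $\ell^+=\ell+y_a+y_{a'}$ is positive, and $\ell^+\varphi=\varphi\ell$ because $(y_a+y_{a'})(y_a-y_{a'})=0$. Since $m=(r+1)-(|Q|-1)-2(k+1)$, both parts follow from the induction hypothesis applied to $\varphi(u)$.
\end{proof}

\begin{lemma}\label{descent}
Let $L$ be finite and let $1\le m\le r-|Q|-2k$. Let $X\lessdot Y$ be clear flats of ranks $k$ and $k+1$. Suppose that $\ell^{m-1}y_Y\in\ell^m\HH_Q^k$ for every positive $\ell$. Then every clear flat of rank $2k+m$ that contains $X$ also contains $Y$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $\ell^{m-1}y_Y$ is a scalar multiple of $\ell^m$. The flats with non-zero coefficient in $\ell^m$ are all the clear flats of rank $m$. In $\ell^{m-1}y_Y$ they are the ones containing $Y$, and there is at least one of these by Lemma \ref{basic}(a). So the two sets coincide.

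Let $k\ge1$, pick a point $p\in X$, and write $y=y_p$. Put $Q'=\{p\vee q:q\in Q\}$. We identify $y\HH_Q^i$ with $\HH_{Q'}^i([p,1])$ for each $i$. A positive element for $L$ then acts as a positive element for $[p,1]$, and every positive element for $[p,1]$ arises in this way. By Lemma \ref{lefschetz}(a) for $[p,1]$,
\begin{equation}\label{inj}
\ell^{m-1}\text{ is injective on }y\HH_Q^k,\qquad \ell^{m+1}\text{ is injective on }y\HH_Q^{k-1}.
\end{equation}
We shall show that $\ell^my_Y\in\ell^{m+1}y\HH_Q^{k-1}$ for every positive $\ell$. The lemma then follows from the induction hypothesis for $[p,1]$, $Q'$, $k-1$, and $m+1$.

Fix $\ell$ and put $w=\ell^{m-1}y_Y$. Note that $y_Y$ and $w$ are multiples of $y$. For each rational $t>0$, the hypothesis for $\ell+ty$ says that the linear system
\[
(\ell^m+mt\,\ell^{m-1}y)\,u=w
\]
has a solution $u\in\HH_Q^k$. Being solvable for infinitely many values of $t$, the system is solvable over the field $\mathbb Q(t)$. Expand a solution at infinity as $u=\sum_{i\le d}u_it^i$, where $u_i\in\HH_Q^k$, $d\ge0$, and $u_d\ne0$ if $d>0$. Put $u_{d+1}=0$, $w_0=w$, and $w_i=0$ for $i\ne0$. Then
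\begin{equation}\label{coeff}
\ell^mu_i+m\,\ell^{m-1}yu_{i-1}=w_i\qquad(i\le d+1).
\end{equation}
Taking $i=d+1$ and using \eqref{inj}, we get $yu_d=0$. Taking $i=d$, we get $\ell^mu_d\in y\HH_Q$. By Lemma \ref{lefschetz}(b), $u_d\in y\HH_Q^{k-1}$. Multiplying the case $i=d-1$ of \eqref{coeff} by $y$ gives $\ell^myu_{d-1}=0$. Multiplying the case $i=d$ by $\ell$ therefore gives $\ell^{m+1}u_d=\ell w_d$. If $d>0$, this contradicts \eqref{inj}. So $d=0$ and $\ell^my_Y=\ell w=\ell^{m+1}u_0$, as required.
\end{proof}

We now formulate the statement that will be proved by induction. A {\sl problem of level $k$} consists of a geometric lattice $L$ of any rank $r$, a basis $B$ well-ordered with order type the cardinal $r$, a finite set $Q$ of points, non-negative integers $k$ and $c$ with
\[
k+|Q|\le c\qquad\text{and}\qquad k+c<r,
\]
and a set $\cS$ of {\sl sources}, as follows. The problem is {\sl loose} if $k+|Q|<c$ or some point of $Q$ is not a coloop. The sources are all the clear flats of rank $k$ and, optionally, one {\sl extra source} $X^*$. An extra source is allowed only in a loose problem, and it must be a clear flat of finite rank greater than $k$ and of corank at least $c$.

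A flat is {\sl tame} if it has the form $\sn{t\cup J}$, where $t\subseteq E$ is finite and $J$ is an initial segment of $B$ with finitely many points deleted. (Tameness only serves to limit the number of flats in use. If $r$ is finite, every flat is tame.) A {\sl route} from $X$ is a saturated chain of clear tame flats that begins at $X$ and ends at a flat of corank $c$. A {\sl linkage} of a set of flats is a family of pairwise disjoint routes, one from each member. The problem is {\sl solvable} if $\cS$ has a linkage.

We shall show that every problem is solvable. In the finite case, the idea of deducing disjoint chains from an injective linear map is Stanley's \cite{Sta}; the main work is to accommodate the extra source.

\begin{proposition}\label{finite}
Every problem with $L$ finite is solvable.
\end{proposition}

\begin{proof}
Put $j=r-c$ and $m=j-k$, so that $1\le m\le r-|Q|-2k$. Let $\cS_0$ be the set of clear flats of rank $k$. Suppose that $\cS$ has no linkage. Apply Menger's theorem to the directed covering graph of the clear flats of ranks $k,\dots,j$. It gives a set $\Sigma$ of such flats, with $|\Sigma|<|\cS|$, that meets every route from a source.

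For positive $\ell$, let $V_\ell\subseteq\HH_Q^j$ be the span of the elements $\ell^{j-r(U)}y_U$ with $U\in\Sigma$. If $Y$ is clear, $k\le r(Y)\le j$, and $\Sigma$ meets every route from $Y$, then
\begin{equation}\label{span}
\ell^{j-r(Y)}y_Y\in V_\ell.
\end{equation}
This follows by downward induction on $r(Y)$. Indeed, if $Y\notin\Sigma$, then $r(Y)<j$, the set $\Sigma$ meets every route from every clear upper cover $Y'$ of $Y$, and $\ell y_Y$ is a linear combination of these $y_{Y'}$.

In particular, $V_\ell$ contains $\ell^m\HH_Q^k$, which has dimension $|\cS_0|$ by Lemma \ref{lefschetz}(a). So $|\cS_0|\le\dim V_\ell\le|\Sigma|<|\cS|$. Hence there is an extra source, the problem is loose, $|\Sigma|=|\cS_0|$, and $V_\ell=\ell^m\HH_Q^k$ for every positive $\ell$.

By Lemma \ref{basic}(a) there is a route from $X^*$. It meets $\Sigma$ but not $\cS_0$, so some $F\in\cS_0$ is not in $\Sigma$. Thus \eqref{span} holds for every clear upper cover $Y$ of $F$. Put $n=2k+m=r-c+k$. Lemma \ref{descent} gives:
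\begin{itemize}
\item[($*$)] If $Y$ is clear, $F\lessdot Y$, and $X\lessdot Y$, then every clear flat of rank $n$ containing $X$ contains $Y$.
\end{itemize}

Since $k<n\le r-|Q|$, there is a clear flat $G\ge F$ of rank $n$. Let $I$ be a basis of $G$ containing a basis $I_F$ of $F$. Given $b\in I$, choose a set $I'$ of size $k+1$ with $I_F\cup\{b\}\subseteq I'\subseteq I$, and apply ($*$) to $Y=\sn{I'}$ and $X=\sn{I'\setminus\{b\}}$. It shows that $G$ is the only clear upper cover of $\sn{I\setminus\{b\}}$. Consequently, for every point $e\notin G$ and every $b\in I$,
\begin{equation}\label{support}
e\in\sn{(I\setminus\{b\})\cup\{q\}}\quad\text{for some }q\in Q.
\end{equation}
So $I\cup Q$ spans $L$. As $n+|Q|\le r$, it is a basis, and $c=k+|Q|$. By \eqref{support}, the smallest subset of this basis that spans a given point $e\notin G$ contains no point of $I$ and at most one point of $Q$. Therefore $e\in Q$. Thus $E=G\cup Q$, and every point of $Q$ is a coloop. This contradicts looseness.
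\end{proof}

For each problem, fix a finite set $W\subseteq E$ that contains $Q$, a basis of $X^*$ if there is an extra source, and a circuit meeting $Q$ if there is one. Call $A\subseteq E$ {\sl adequate} if $B\cup W\subseteq A$. For adequate $A$, the lattice $\cL(A)$, with the same $B$, $Q$, $k$, $c$ and with sources $\cS\cap\cL(A)$, is again a problem, since the circuit preserves looseness. We call it the {\sl restriction} to $A$. Its routes are routes in $L$.

\begin{lemma}\label{base}
A problem is solvable if $k=0$, or if $r$ is infinite and $|E|=r$.
\end{lemma}

\begin{proof}
{\it {\bf Case 1.} $k=0$.}

The only sources are $0$ and possibly $X^*$. If $r$ is finite, let $s=B$. Otherwise, choose a finite $s\subseteq B$ with $W\subseteq\sn s$ and $|s|>|W|+c$. The same $Q$, $k$, $c$, and $\cS$ define a problem in the finite lattice $\cL(s\cup W)$, which is solvable by Proposition \ref{finite}. Prolong its routes by adding the points of $B\setminus s$ one at a time, in order, taking joins at limits. By Lemma \ref{basic}(b), the results are disjoint routes in $L$.

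{\it {\bf Case 2.} $k\ge1$ and $|E|=r$ is infinite.}

Here $c>|Q|$. For each source $X$, choose a finite $s_X\subseteq B$ with $X\cup W\subseteq\sn{s_X}$ and $|s_X|\ge r(X)+c$. There are at most $r$ sources, so we can recursively choose distinct points $v_X\in B$ with $v_X>\max s_X$. Let $u_X$ be the successor of $v_X$ in $B$. By Lemma \ref{basic}(a), there are clear flats $X=G_0\lessdot\dots\lessdot G_t\le\sn{s_X}$ with $r(G_t)=|s_X|-c+1$. Take the chain
\[
X\lessdot G_0\vee u_X\lessdot\dots\lessdot G_t\vee u_X,
\]
and prolong it by adding the points of $B\setminus(s_X\cup\{u_X,v_X\})$ in order. By Lemma \ref{basic}(b), this is a route.

Let $Y\ne X$ lie on this route. Then $Y$ is not a source, since $r(Y)>k$ and $u_X\in Y\setminus\sn W$. Moreover, $v_X$ is the largest point of $B\setminus Y$ whose successor lies in $Y$. So $Y$ determines $X$, and the routes are disjoint.
\end{proof}

Farley treated singular cardinals with the obstruction theory of Aharoni, Nash-Williams, and Shelah \cite{ANS}. Since our routes may be infinite, we instead adapt the proof of Shelah's singular compactness theorem \cite{She}; compare \cite{Hod}.

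\begin{proposition}\label{singular}
Consider a problem in which $\lambda=|E|$ is a singular cardinal greater than $r$. If its restriction to every adequate set of size less than $\lambda$ is solvable, then it is solvable.
\end{proposition}

\begin{proof}
For adequate $A$, let $T(A)$ be the set of flats $\sn{t\cup J}$ as in the definition of tameness, with $t\subseteq A$. Then $|T(A)|\le|A|+\aleph_0$, and $T$ preserves unions of chains of adequate sets. If $|A|<\lambda$, the sources in $T(A)$ have a linkage inside $T(A)$. Write $A\preceq A'$ if $A\subseteq A'$ and the sources in $T(A')\setminus T(A)$ have a linkage inside $T(A')\setminus T(A)$.

{\it Claim. Let $\mu$ be a cardinal with $r+\aleph_0\le\mu<\lambda$. There is a non-empty family $\cG_\mu$ of adequate sets of size at most $\mu$ with this property: whenever $A\in\cG_\mu$, $P\subseteq E$, and $|P|\le\mu$, some $A'\in\cG_\mu$ satisfies $A\preceq A'$ and $P\subseteq A'$.}

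{\it Proof of claim.} Let $\cG^0$ consist of all adequate sets of size at most $\mu$. Let $\cG^{\alpha+1}$ consist of those $A\in\cG^\alpha$ such that, for every $P$ of size at most $\mu$, some $A'\in\cG^\alpha$ satisfies $A\preceq A'$ and $P\subseteq A'$. Take intersections at limits. The sequence is eventually constant, and we must show that its final value $\cG_\mu$ is not empty.

Suppose it is empty. Each $A\in\cG^0$ then belongs to a last family $\cG^{h(A)}$, and there is a set $P(A)$ of size at most $\mu$ such that
\begin{equation}\label{drop}
A'\in\cG^0,\quad A\preceq A',\quad P(A)\subseteq A'\qquad\Longrightarrow\qquad h(A')<h(A).
\end{equation}
Build a continuous increasing sequence $(A_\alpha)_{\alpha<\mu^+}$ in $\cG^0$ with $P(A_\alpha)\subseteq A_{\alpha+1}$. Its union $A$ has size at most $\mu^+<\lambda$, so the sources in $T(A)$ have a linkage inside $T(A)$. At most $\mu$ of its routes meet a given $T(A_\alpha)$, and each has at most $\mu$ members. So these routes all lie in $T(A_{g(\alpha)})$ for some $g(\alpha)<\mu^+$.

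The set $C$ of non-zero limit ordinals below $\mu^+$ that are closed under $g$ is unbounded. For $\alpha\in C$, every route of the linkage that meets $T(A_\alpha)$ lies inside $T(A_\alpha)$. Hence $A_\alpha\preceq A_\beta$ whenever $\alpha<\beta$ are in $C$. By \eqref{drop}, the ordinals $h(A_\alpha)$, $\alpha\in C$, are strictly decreasing, which is impossible. This proves the claim.

Choose cardinals $\mu_\xi$ ($\xi<\operatorname{cf}\lambda$) with supremum $\lambda$ and $r+\operatorname{cf}\lambda\le\mu_\xi<\lambda$. Write $\cS=\bigcup_\xi\cS_\xi$ with $|\cS_\xi|\le\mu_\xi$. By recursion on $n<\omega$, for all $\xi$ at once, we choose $A_\xi^n\in\cG_{\mu_\xi}$ and a linkage $f_\xi^n$, inside $T(A_\xi^n)$, of the sources in $T(A_\xi^n)$. The choices for $n=0$ are arbitrary.

Given stage $n$ and an index $\xi$, at most $\mu_\xi$ sources have a route in some $f_\eta^n$ ($\eta<\operatorname{cf}\lambda$) that meets $T(A_\xi^n)$. Sources have finite rank. So the claim provides $A_\xi^{n+1}\succeq A_\xi^n$ such that $T(A_\xi^{n+1})$ contains all these sources and all of $\cS_\xi$. By the definition of $\preceq$, we can take $f_\xi^{n+1}$ to extend $f_\xi^n$.

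Put $T_\xi=\bigcup_nT(A_\xi^n)$ and $f_\xi=\bigcup_nf_\xi^n$. Then $f_\xi$ is a linkage of $\cS\cap T_\xi$ inside $T_\xi$. If a route of any $f_\eta$ meets $T_\xi$, then its source is in $T_\xi$. Give each source $X$ its route in $f_\eta$, where $\eta$ is least such that $X\in T_\eta$. This route lies in $T_\eta$ and misses $T_\xi$ for every $\xi<\eta$. So we have a linkage of $\cS$.
\end{proof}

For regular cardinals we lower the level. If $p$ and $z$ are distinct points and $p\notin Q$, the {\sl block} $K(p,z)$ is the set of clear flats that contain $p$ but not $z$.

\begin{lemma}\label{block}
Consider a problem of level $k\ge1$, and assume that every problem of level $k-1$ is solvable. Then the flats of rank $k$ in a block $K=K(p,z)$ have a linkage inside $K$. If $p\vee z$ is not a coloop of $[p,1]$, this remains true when we add any one member of $K$ of finite rank greater than $k$ and corank at least $c$.
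\end{lemma}

\begin{proof}
Put $Q'=\{p\vee q:q\in Q\cup\{z\}\}$. The members of $K$ are exactly the flats of $[p,1]$ that are clear with respect to $Q'$, and $(k-1)+|Q'|\le c$. For a suitable $b_0\in B$, the lines $p\vee b$ with $b\in B\setminus\{b_0\}$ form a basis of $[p,1]$. Order it as in $B$; flats that are tame for this basis are then tame in $L$. We obtain a problem of level $k-1$ in $[p,1]$ with the same $c$, and it is loose if $p\vee z$ is not a coloop.
\end{proof}

Call a line $Z$ a {\sl factor} if $E\setminus Z$ is a flat of corank $2$. In that case $Z$ is a direct summand of the matroid, so $\sn A\cap Z=\sn{A\cap Z}$ for every $A\subseteq E$. In particular, $|B\cap Z|=2$. Any other line with at least three points has two points in the flat $E\setminus Z$, and so is disjoint from $Z$. The second part of Lemma \ref{block} does not apply when $p$ and $z$ lie on a factor, so we first remove the infinite factors.

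\begin{lemma}\label{factor}
Consider a problem of level $k\ge1$, and assume that every problem of level $k-1$ is solvable. There is an adequate set $E'$ such that $\cL(E')$ has no infinite factor, and such that the problem is solvable if its restriction to $E'$ is.
\end{lemma}

\begin{proof}
Let $N$ be the set of points outside $B\cup W$ that lie on an infinite factor of $L$, and let $E'=E\setminus N$. Each infinite factor of $L$ has only finitely many points in $E'$, and is spanned by them. Suppose that $Z$ were an infinite factor of $\cL(E')$. Then $Z$ would be disjoint from all the infinite factors of $L$, so $\sn{E'\setminus Z}=E\setminus Z$. This would make $Z$ itself an infinite factor of $L$, a contradiction.

For $p\in N$, let $Z_p$ be the infinite factor through $p$, and pick $z_p\in B\cap Z_p$. For a flat $X$, put
\[
N(X)=\{p\in N:X\cap Z_p=\{p\}\}=\{p\in N:p\in X,\ z_p\notin X\}.
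\]
If $E'\subseteq A\subseteq E$, then $X\in\cL(A)$ if and only if $N(X)\subseteq A$. The forward implication holds because the $Z_p$ are direct summands. Conversely, if $N(X)\subseteq A$ and $p\in X\setminus A$, then $Z_p\subseteq X$, so $p\in\sn{B\cap X}$.

The sources $X$ with $N(X)=\emptyset$, which include any extra source, are those of the restriction to $E'$. Link them in $\cL(E')$. All flats $Y$ on their routes have $N(Y)=\emptyset$.

Now well-order $N$. For $p\in N$, let $A_p=E'\cup\{p'\in N:p'\ge p\}$. The clear flats $Y$ with $\min N(Y)=p$ form the block $K(p,z_p)$ of the restriction to $A_p$. By Lemma \ref{block}, the sources among them have a linkage inside that block. Together these linkages solve the problem.
\end{proof}

\begin{proposition}\label{regular}
Consider a problem of level $k\ge1$ in which $\kappa=|E|$ is an infinite regular cardinal greater than $r$, and $L$ has no infinite factor. Assume that every problem of level $k-1$ is solvable, and that so is every restriction to an adequate set of size less than $\kappa$. Then the problem is solvable.
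\end{proposition}

\begin{proof}
Call a non-zero flat $Z$ of finite rank {\sl irreducible} if it is not the union of fewer than $\kappa$ flats properly contained in it. By induction on rank and the regularity of $\kappa$, every flat of finite rank is a union of fewer than $\kappa$ irreducible flats. The set $E$ is the union of the flats $\sn s$ with $s\subseteq B$ finite, and there are fewer than $\kappa$ of these. So we may fix a family $\cZ$ of fewer than $\kappa$ irreducible flats whose union is $E$.

{\it Claim. Each $Z\in\cZ$ has at most one point $p$ such that $p\vee z$ is a coloop of $[p,1]$ for some $z\in Z\setminus\{p\}$.}

{\it Proof of claim.} For such $p$ and $z$, there is a hyperplane $G_p$ that contains $p$ and $E\setminus(p\vee z)$ but not $z$. Then $Z=(p\vee z)\cup(Z\cap G_p)$. Irreducibility forces $Z$ to be the line $p\vee z$ and to be infinite. Thus $G_p=(E\setminus Z)\cup\{p\}$. If $p'$ were a second such point, then $E\setminus Z=G_p\cap G_{p'}$ would be a flat covered by $G_p$, and $Z$ would be an infinite factor. This proves the claim.

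Choose an adequate set $A$ of size less than $\kappa$ that contains a basis of each $Z\in\cZ$ and all the points described in the claim. Call a block $K(p,z)$ {\sl good} if $p\notin A$ and some $Z\in\cZ$ contains both $p$ and $z$. Both parts of Lemma \ref{block} apply to good blocks.

Call a flat $X$ {\sl small} if $X\vee Z$ equals or covers $X$ for every $Z\in\cZ$, and {\sl large} otherwise. Every flat above a small flat is small. The following property is the key to the construction.
\begin{itemize}
\item[($**$)] If a route from a small source $X$ meets a good block $K$, then $X\in K$.
\end{itemize}
To see this, let $K=K(p,z)$ with $p,z\in Z\in\cZ$, and let $X\le Y\in K$. Certainly $z\notin X$. If $p\notin X$, then $z\in X\vee Z=X\vee p\le Y$, which is false. So $X\in K$.

{\it {\bf Step 1.} Routes from the large sources.}

A source of corank exactly $c$ can only be $X^*$. If it is large, give it the route $\{X^*\}$. List the other large sources as $(X_\alpha)_{\alpha<\theta}$, with $\theta\le\kappa$. We recursively choose good blocks $K_\alpha=K(p_\alpha,z_\alpha)$ and routes $R_\alpha$ from $X_\alpha$.

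At stage $\alpha$, choose $Z_\alpha\in\cZ$ with $r(X_\alpha\vee Z_\alpha)\ge r(X_\alpha)+2$. Let $\cY_\alpha$ consist of the following flats:
\begin{itemize}
\item[(i)] $X_\alpha$, the flats $X_\alpha\vee q$ with $q\in Q$, and the points of $A$;
\item[(ii)] the extra source, if any, and all members of the routes $R_\beta$ with $\beta<\alpha$;
\item[(iii)] the flats spanned by finite subsets of $\{p_\beta:\beta<\alpha\}$.
\end{itemize}
Since $|\cY_\alpha|<\kappa$ and $Z_\alpha$ is irreducible, there is $p_\alpha\in Z_\alpha$ such that every member of $\cY_\alpha$ containing $p_\alpha$ contains all of $Z_\alpha$. No flat in (i) contains $Z_\alpha$. Hence $p_\alpha\notin A$, and $X_\alpha\vee p_\alpha$ is a clear upper cover of $X_\alpha$. Pick $z_\alpha\in Z_\alpha\setminus(X_\alpha\vee p_\alpha)$. The good block $K_\alpha=K(p_\alpha,z_\alpha)$ contains $X_\alpha\vee p_\alpha$, and it contains no member of $\cY_\alpha$.

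In particular, all the sources in $K_\alpha$ have rank $k$. By Lemma \ref{block}, these sources together with $X_\alpha\vee p_\alpha$ have a linkage $f_{K_\alpha}$ inside $K_\alpha$. Let $R_\alpha$ be $X_\alpha$ followed by the route from $X_\alpha\vee p_\alpha$ in $f_{K_\alpha}$.

The set $R_\alpha\setminus\{X_\alpha\}$ lies in $K_\alpha$, so by (ii) it misses $X^*$ and all the earlier routes. It also contains no flat of rank $k$. Hence the routes from the large sources are pairwise disjoint.

{\it {\bf Step 2.} Routes from the small sources.}

The blocks $K_\alpha$ are distinct, by (ii). For each remaining good block $K$, use Lemma \ref{block} to choose a linkage $f_K$ of $\cS\cap K$ inside $K$. Order the good blocks linearly as follows: first come the $K_\alpha$, in {\sl decreasing} order of $\alpha$, and then the remaining ones, in some well-order.

A source $X$ lies in only finitely many $K_\alpha$. Indeed, suppose that it lies in $K_{\alpha_1},\dots,K_{\alpha_n}$, where $\alpha_1<\dots<\alpha_n$. For each $i$, the flat $\sn{p_{\alpha_1},\dots,p_{\alpha_{i-1}}}\le X$ belongs to $\cY_{\alpha_i}$ and omits $z_{\alpha_i}$, so it omits $p_{\alpha_i}$. Thus the points $p_{\alpha_i}$ are independent, and $n\le r(X)$.

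It follows that a small source lying in some good block lies in a first one, $K$. We assign it to $K$ and give it its route in $f_K$.

Suppose that a small source $X$ lies in no good block. If $p\in X\setminus A$ and $p\in Z\in\cZ$, then $Z\subseteq X$, so $p\in\sn{A\cap X}$. Hence $X\in\cL(A)$. We give all such sources their routes in one fixed linkage for the restriction to $A$.

{\it {\bf Step 3.} All the routes are disjoint.}

By ($**$), the route of a small source assigned to $K$ misses every good block before $K$, and the route of an unassigned small source misses every good block. Since the route of a source assigned to $K$ lies in $K$, the routes of the small sources are pairwise disjoint.

These routes consist of small flats, so they contain no large source. Finally, suppose that the route of a small source $X$ meets $R_\alpha\setminus\{X_\alpha\}$. By ($**$), $X\in K_\alpha$, so $X$ is assigned to $K_\beta$ for some $\beta\ge\alpha$. If $\beta=\alpha$, then two different routes of $f_{K_\alpha}$ meet. If $\beta>\alpha$, then $R_\alpha$ meets $K_\beta$, contrary to (ii). Both are impossible.
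\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $L$ be a geometric lattice of finite or infinite rank $r$. Let $k$ and $c$ be integers with $0\le k\le c$ and $k+c\le r$. Then there are pairwise disjoint saturated chains, one beginning at each flat of rank $k$, all ending at flats of corank $c$. In particular, there is an injection $f$ from the flats of rank $k$ to the flats of corank $c$ with $X\le f(X)$ for all $X$.

More generally, if $Q$ is a set of at most $c-k$ points, the same holds within the set of flats disjoint from $Q$.
\end{theorem}

\begin{proof}
If $k+c=r$, one-element chains will do. So it is enough to show that every problem is solvable. Otherwise, choose an unsolvable problem with $k$ least and, subject to this, with $|E|$ least. By Lemma \ref{base}, $k\ge1$. By Lemma \ref{factor}, we may assume that $L$ has no infinite factor. By Proposition \ref{finite} and Lemma \ref{base}, $|E|$ is infinite and greater than $r$. But $|E|$ is not singular, by Proposition \ref{singular}, and not regular, by Proposition \ref{regular}.
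\end{proof}

Taking $k=c=1$ gives Bj\"orner's conjecture, with no restriction to finite rank.

\begin{corollary}\label{bjorner}
In every geometric lattice $L$ of rank at least $2$, the points can be covered by pairwise disjoint maximal chains of $L\setminus\{0,1\}$, each of which ends at a hyperplane.\qed
\end{corollary}

The range of Theorem \ref{main} cannot be enlarged in any rank, even if we ask only for a matching.

\begin{proposition}
Let $0\le c<k$ be integers and let $r>k+c$ be a cardinal. Some geometric lattice of rank $r$ has no injection $f$ from the flats of rank $k$ to the flats of corank $c$ with $X\le f(X)$ for all $X$.
\end{proposition}

\begin{proof}
If $r$ is finite, take the Boolean lattice, since $\binom rk>\binom rc$.

For infinite $r$ we use a counting argument of the kind introduced by Sierpi\'nski and Kuratowski. Take the direct sum of a set $D$ of $r$ coloops and lines $Z_1,\dots,Z_c$ with $r<|Z_1|<\dots<|Z_c|$. Suppose that $f$ exists. We choose $p_i\in Z_i$ for $i=c,c-1,\dots,1$ in turn. Fewer than $|Z_i|$ flats of corank $c$ contain $Z_i\cup\{p_{i+1},\dots,p_c\}$. So we can choose $p_i$ such that no $X$ mapped by $f$ to one of these flats has $X\cap Z_i=\{p_i\}$.

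Now let $t\subseteq D$ have $k-c$ elements, and let $X=\{p_1,\dots,p_c\}\cup t$. Then $f(X)$ contains none of the lines $Z_i$. As it has corank $c$, it equals $\{p_1,\dots,p_c\}\cup D$. This does not depend on $t$, so $f$ is not injective.
\end{proof}

Both of Bj\"orner's Banff questions thus have affirmative answers in all ranks. Corollary \ref{bjorner} by itself needs no Hodge theory. When $k=c=1$, the finite case is Mason's theorem \cite{Mas}, and the blocks lead only to problems of level $0$, for which Lemma \ref{lefschetz}(a) is immediate from Lemma \ref{basic}(a) and Lemma \ref{lefschetz}(b) is not used. The chains in Theorem \ref{main} depend on $k$. We do not know, even for finite lattices, whether one family of disjoint chains can serve for all $k\le r/2$ at once.

\end{document}
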